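\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\title{Exact Relations for the Jarlskog Invariant\\ of the Neutrino Mapping Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedberg and Lee obtained $J\cong\frac16\sqrt{m_e/m_\mu}$ in their hidden-symmetry model by expanding in the $T$ violating phases and in the departure from tribimaximal mixing. We treat the model without either expansion. For $m_1=0$ we find $J$ exactly, and show that its range is $|J|\le J_e$, where $J_e$ is an explicit function of observables. For arbitrary $m_1$ we derive an inequality for $J$ that holds for all values of the parameters. It is necessary and sufficient in a slightly enlarged model. With present central values and $m_1=0$, the model requires $|J|\le1.30\times10^{-2}$. The Friedberg--Lee form of the charged lepton matrix then gives $\delta=180^\circ\pm21.3^\circ$ or $\pm16.8^\circ$. Maximal $CP$ violation needs $m_1>0.2$~meV, and in all cases $m_1<11.5$~meV.
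\end{abstract}

\noindent PACS: 14.60.Pq, 11.30.Er

\section{Introduction}

In the model of Friedberg and Lee [1,2], $e$ and $\nu_1$ acquire their masses only through $T$ violation. The main result of Ref.~1 is a relation for the Jarlskog invariant $J$ of the neutrino mapping matrix $U$:
\begin{equation}
J\cong\frac16\sqrt{\frac{m_e}{m_\mu}}
+O\bigg(\frac{\sqrt{m_em_\mu}}{m_\tau}\bigg)
+O\bigg(\frac{\sqrt{m_1m_2}}{m_3}\bigg).\label{FL}
\end{equation}
It is of first order in the phases and in the departure of $U$ from the Harrison--Perkins--Scott (HPS) form [3]. The angle $\theta_{13}$ is now known to be $8.6^\circ$ [4], and we shall see that this calls for a phase near $38^\circ$. The purpose of this paper is to replace (\ref{FL}) by relations that are exact.

Let $f,h=e,\mu,\tau$ and $i,j=1,2,3$, with $m_1<m_2<m_3$. Define
\begin{equation}
M_{ij}=\sum_f m_fU^*_{fi}U_{fj},\qquad M'_{fh}=\sum_i m_iU_{fi}U^*_{hi},
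\end{equation}
\begin{equation}
D=m_em_\mu m_\tau,\qquad \Delta=(m_\mu-m_e)(m_\tau-m_e)(m_\tau-m_\mu),
\end{equation}
and let $\lambda_-<\lambda_+$ be the roots of
\begin{equation}
\lambda^2-(m_e+m_\mu+m_\tau)\lambda+(m_em_\mu+m_em_\tau+m_\mu m_\tau)=0.\label{roots}
\end{equation}
A prime always refers to the neutrino sector, so $D'$, $\Delta'$ and $\lambda'_\pm$ are formed in the same way from $m_1,m_2,m_3$. Our results are expressed through the two observables
\begin{equation}
J_e=\frac{|M_{12}|}{\Delta}\sqrt{D(\lambda_+-M_{33})},\qquad
J_\nu=\frac{|M'_{e\mu}|}{\Delta'}\sqrt{D'(\lambda'_+-M'_{\tau\tau})}.\label{Je}
\end{equation}

(i) For $m_1=0$, the model can produce a given mapping matrix if and only if $M_{33}\le\lambda_+$ and
\begin{equation}
|J|\le J_e.\label{bound}
\end{equation}
For the charged lepton matrix chosen in Ref.~1, this sharpens to an equality
\begin{equation}
|J|=\sqrt\rho\,J_e,\label{equality}
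\end{equation}
in which $\rho$ is determined by $\theta_{13}$, $\theta_{23}$ and the charged lepton masses.

(ii) For phases of size $\epsilon$, with arbitrary mixing angles and arbitrary $m_\mu/m_\tau$ and $m_2/m_3$,
\begin{equation}
|J|=|J_e\pm J_\nu|+O(\epsilon^3).\label{small}
\end{equation}
Eq.~(\ref{FL}) is the HPS limit of this formula. Away from that limit, $J_\nu$ has a term of order $\theta_{13}\sqrt{m_1/m_2}$ that is not covered by the remainders in (\ref{FL}).

(iii) For any masses and phases, $J$ obeys the inequality (\ref{main}) below, and
\begin{equation}
\sqrt{m_3}\ge\sqrt{m_1}+\sqrt{m_2}.\label{mass}
\end{equation}

With the central values of Ref.~4, one solution of (\ref{equality}) is
\begin{equation}
|J|=1.22\times10^{-2},\qquad\delta=201.3^\circ,
\end{equation}
to be compared with the measured $\delta=(207^{+24}_{-38})^\circ$.

The closest earlier results are those of Friedberg and Lee themselves. The exact cubic equation for the masses is in Refs.~1 and 2. Ref.~2 also has a factor $\cos\frac12\chi$ in the quark invariant, at lowest order in the quark mixing angles and in $m_s/m_b$. Large phases were treated in Ref.~5 for quarks, with the phases placed differently and with an expansion in $m_s/m_b$, $m_c/m_t$ and $|V_{cb}|$. Ref.~6 gives $J$ for general mixing in a different (timeon) model, to first order in $T$ violation, and Ref.~7 perturbs the HPS form by an imaginary charged lepton matrix. Other work on the hidden symmetry, such as Ref.~8, modifies the neutrino matrix while keeping the charged leptons diagonal. A factor $\sqrt{m_e/m_\mu}$ in $J$ also arises in the ansatz of Fritzsch and Xing [9], where it is tied to $\theta_{13}\approx2.8^\circ$. We have not found (\ref{bound})--(\ref{mass}) or (\ref{main}) in the literature.

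We now specify the model. Let $l_1,l_2,l_3$ be the lepton fields of one sector, in the hidden frame in which the $W$ coupling is diagonal. The charged lepton mass operator is
\begin{equation}
{\cal M}=\alpha|l_3-\xi e^{i\chi}l_2|^2+\beta|l_2-\eta l_1|^2+\beta|l_3-\xi\eta l_1|^2,\label{model}
\end{equation}
with $\alpha,\beta>0$ and $\xi,\eta,\chi$ real. The neutrino operator has the same form with primed parameters. The equality of the last two coefficients is the condition (1.18) of Ref.~1, which we keep as a hypothesis. Ref.~1 further sets $\xi=-1$ and $\eta'=-1/\sqrt2$, and takes $y=\eta$ and $x=\xi'$ to be small. We make none of these restrictions unless stated.

Put $\xi=\tan\phi$ and $\eta=\tan\theta\cos\phi$, and introduce the unit vectors
\begin{equation}
n=\begin{pmatrix}1\\0\\0\end{pmatrix},\quad
r=\begin{pmatrix}0\\ \cos\phi\\ \sin\phi\end{pmatrix},\quad
P=\begin{pmatrix}0\\ -\sin\phi\\ \cos\phi\end{pmatrix},\quad
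w=\begin{pmatrix}0\\ -e^{-i\chi}\sin\phi\\ \cos\phi\end{pmatrix}\label{vectors}
\end{equation}
and $p=-n\sin\theta+r\cos\theta$. The matrix of (\ref{model}) is then
\begin{equation}
M=\lambda_-\,pp^\dagger+\beta\,PP^\dagger+\kappa\,ww^\dagger,\qquad
\beta=\lambda_-\cos^2\theta,\quad \kappa=\lambda_+-\beta.\label{M}
\end{equation}
Here $\lambda_-=\beta\sec^2\theta$ and $\lambda_+=\beta+\alpha\sec^2\phi$ are the nonzero masses at $\chi=0$. They will be identified with the roots of (\ref{roots}). As in Ref.~1, $P$ and $P'$ are the heaviest states at zero phase, so that $\lambda_-<\lambda_+$ and $\lambda'_-<\lambda'_+$. In (\ref{M}) we admit all values of $\theta$ and $\phi$.

Section 2 treats the masses. Section 3 derives (\ref{equality}) and (\ref{small}). Section 4 determines the range of $J$, and Section 5 gives numerical values.

\section{$T$ Violation and the Masses}

In the basis $(n,r,P)$, Eq.~(\ref{M}) reads
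\begin{equation}
M=\begin{pmatrix}a&-b&0\\-b&\beta+d&q\\0&q^*&\lambda_+-d\end{pmatrix},\label{tri}
\end{equation}
where
\begin{equation}
a=\lambda_-\sin^2\theta,\qquad b=\lambda_-\sin\theta\cos\theta,\qquad b^2=a\beta=a(\lambda_--a).\label{ab}
\end{equation}
The other entries are $d=\kappa|r^\dagger w|^2$ and $q=\kappa(r^\dagger w)(w^\dagger P)$. From (\ref{vectors}),
\begin{equation}
d=\kappa\sin^22\phi\,\sin^2\tfrac12\chi,\qquad |q|^2=d(\kappa-d),\qquad
\im q=\tfrac12\kappa\sin2\phi\,\sin\chi.\label{dq}
\end{equation}
The lower $2\times2$ block of (\ref{tri}) has eigenvalues $\beta$ and $\lambda_+$. It follows that
\begin{equation}
\det(m-M)=m(m-\lambda_-)(m-\lambda_+)-b^2d,\label{cubic}
\end{equation}
which is the cubic of Refs.~1 and 2. Comparing coefficients with $\prod_f(m-m_f)$, we see that $\lambda_\pm$ are the roots of (\ref{roots}) for every $\chi$, and that
\begin{equation}
D=b^2d.\label{D}
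\end{equation}

The roots must be real. In the neutrino sector, with $z_i=\sqrt{m_i}$, the discriminant factorizes as
\begin{equation}
(\lambda'_+-\lambda'_-)^2=(z_3-z_1-z_2)(z_3+z_1+z_2)(z_3-z_1+z_2)(z_3+z_1-z_2).
\end{equation}
The last three factors are positive, which proves (\ref{mass}). This argument does not use the order of $\lambda'_\pm$.

We shall also need the residue of $n^\dagger(m-M)^{-1}n$ at $m=m_\tau$:
\begin{equation}
|(\tau|n)|^2=\frac{(m_\tau-\beta)(m_\tau-\lambda_+)}{(m_\tau-m_e)(m_\tau-m_\mu)}<2\times10^{-5}.\label{ntau}
\end{equation}
The numerical bound uses $\beta\ge0$ and $m_\tau-\lambda_+=0.0323$~MeV.

\section{Jarlskog Invariant}

We start from Jarlskog's identity [10]
\begin{equation}
|\im(M_{12}M_{23}M_{31})|=\Delta|J|.\label{Jar}
\end{equation}
Reversing both phases conjugates $U$, so only $|J|$ can be predicted.

\subsection{Massless $\nu_1$}

By (\ref{D}), $m_1=0$ requires $b'=0$ or $d'=0$. If $b'=0$, then $n$ is $\nu_1$ or $\nu_2$. Eq.~(\ref{ntau}) then makes $|U_{\tau1}|$ or $|U_{\tau2}|$ smaller than $0.005$, contrary to experiment. If $d'=0$, then $w'$ is parallel to $P'$ and we may set $\chi'=0$. The neutrino states are then
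\begin{equation}
\nu_1=n\cos\theta'+r'\sin\theta',\qquad \nu_2=-n\sin\theta'+r'\cos\theta',\qquad\nu_3=P'.\label{nu}
\end{equation}
Write $\sigma=\sin(\phi'-\phi)$. The pair $(r',P')$ is obtained from $(r,P)$ by a real rotation. Hence, by (\ref{tri}), $n^\dagger Mr'$ is real and
\begin{equation}
n^\dagger MP'=b\sigma,\qquad \im(r'^\dagger MP')=\im q.
\end{equation}
The real rotation in (\ref{nu}) keeps $M_{12}$ real and leaves $\im(M_{23}M_{31})$ unchanged, so $\im(M_{23}M_{31})=b\sigma\,\im q$. By (\ref{dq}) and (\ref{D}), $(b\,\im q)^2=D\kappa\cos^2\frac12\chi$. Thus
\begin{equation}
\Delta^2J^2=|M_{12}|^2D\,\kappa\,\sigma^2\cos^2\tfrac12\chi.\label{Jexact}
\end{equation}
Next define $L=\lambda_+-M_{33}$. Since $M_{33}=\beta+\kappa|w^\dagger P'|^2$, we have
\begin{equation}
L=\kappa|w^\dagger r'|^2=\kappa\Big[\sigma^2\cos^2\tfrac12\chi+\sin^2(\phi'+\phi)\sin^2\tfrac12\chi\Big].\label{L}
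\end{equation}
Combining the last two equations with (\ref{Je}), we obtain, for $L>0$,
\begin{equation}
J^2=\rho J_e^2,\qquad
\rho=\frac{\sin^2(\phi'-\phi)\cos^2\frac12\chi}
{\sin^2(\phi'-\phi)\cos^2\frac12\chi+\sin^2(\phi'+\phi)\sin^2\frac12\chi}.\label{rho}
\end{equation}
No approximation has been made. In particular $|J|\le J_e$, with equality for $\xi'=-\xi$.

\subsection{The case $\xi=-1$}

With $\xi=-1$, the factor $\rho$ can be expressed through observables. We now have $d=\kappa\sin^2\frac12\chi$ and $\sin^2(\phi'+\phi)=1-\sigma^2$, so that
\begin{equation}
L=d+\sigma^2(\kappa-2d).\label{L2}
\end{equation}
A second relation comes from
\begin{equation}
Q=m_\mu m_\tau|U_{e3}|^2+m_em_\tau|U_{\mu3}|^2+m_em_\mu|U_{\tau3}|^2.
\end{equation}
By (\ref{cubic}), $Q=\nu_3^\dagger(M-\lambda_-)(M-\lambda_+)\nu_3$. The vector $(M-\lambda_+)\nu_3$ has component $b\sigma$ along $n$. Its remainder is $-\kappa(1-ww^\dagger)P'$, of squared length $\kappa L$. Since $\kappa=\lambda_+-\lambda_-+a$,
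\begin{equation}
Q=b^2\sigma^2+\kappa L-(\lambda_+-\lambda_-)L=b^2\sigma^2+aL.\label{Q}
\end{equation}
We eliminate $\sigma^2$ between (\ref{L2}) and (\ref{Q}), and use $d=D/b^2$. The result is a cubic for $a$:
\begin{equation}
a(\lambda_--a)\Big[Q(\lambda_+-\lambda_-)+D-a(\lambda_+L-Q)\Big]=2D(Q-aL).\label{aeq}
\end{equation}
Its coefficients contain only the masses and the $|U_{f3}|^2$. A root determines
\begin{equation}
b^2=a(\lambda_--a),\qquad d=\frac{D}{b^2},\qquad\sigma^2=\frac{Q-aL}{b^2},\qquad
\rho=\frac{\sigma^2(\kappa-d)}{L}.\label{rho2}
\end{equation}
The root is admissible if $0<a<\lambda_-$, $d\le\kappa$ and $0\le\sigma^2\le1$. This establishes (\ref{equality}). The Appendix shows that, conversely, every solution of (\ref{equality}) with an admissible root and $M_{12}\ne0$ is realized by some $\eta'$.

\subsection{Small phases in both sectors}

Let $\epsilon^2=\chi^2+\chi'^2\to0$ with the other parameters fixed. Assume that $M_{12}$, $M'_{e\mu}$ and $\sigma$ are nonzero at $\epsilon=0$. The eigenvalues are simple there, so $J$ is analytic in $(\chi,\chi')$. It is odd under reversal of both phases, and therefore
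\begin{equation}
J=k\chi+k'\chi'+O(\epsilon^3).
\end{equation}
By (\ref{dq}) and (\ref{D}), $J_e/|\chi|$ is analytic and even. By (\ref{rho}), its value at $\epsilon=0$ is $|k|$. Hence $J_e=|k\chi|+O(\epsilon^3)$. Exchanging the two sectors gives $J_\nu=|k'\chi'|+O(\epsilon^3)$, and (\ref{small}) follows.

To recover (\ref{FL}), insert the HPS values and work to leading order in $m_e$. Then $|M_{12}|=(m_\tau+m_\mu)/3\sqrt2$ and $L=(m_\tau-m_\mu)/2$, so that
\begin{equation}
J_e\to\frac16\sqrt{\frac{m_e}{m_\mu}}\;\frac{m_\tau+m_\mu}{\sqrt{m_\tau(m_\tau-m_\mu)}}.
\end{equation}
This is Eq.~(3.13) of Ref.~1. For general mixing and hierarchical masses, in the standard parametrization,
\begin{align}
J_e&\cong\sqrt{\frac{m_e}{m_\mu}}\;\sqrt{1-|U_{\tau3}|^2}\;|U_{\tau1}U_{\tau2}|,\\
J_\nu&\cong\sqrt{\frac{m_1}{m_2}}\;\sqrt{1-|U_{\tau3}|^2}\;c_{13}
\Big|\frac{m_2}{m_3}s_{12}c_{12}c_{23}+s_{13}s_{23}e^{-i\delta}\Big|.\label{Jnu}
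\end{align}
At the HPS point, the first term in (\ref{Jnu}) gives Eq.~(3.14) of Ref.~1. The second is of higher order in $x$ and $y$ and does not appear there. For the measured angles it is the larger of the two, $0.104$ against $0.057$.

\section{Range of the Jarlskog Invariant}

We now ask which masses and mapping matrices the model can produce. It is convenient to consider also an \emph{enlarged model}, in which $w$ and $w'$ in (\ref{M}) are arbitrary unit vectors orthogonal to $n$. This amounts to freeing the modulus of $\xi$ in the first term of (\ref{model}).

\subsection{Existence of the hidden frame}

Let $M$ and $M'$ be Hermitian matrices with distinct nonnegative eigenvalues and with real roots $\lambda_-<\lambda_+$, $\lambda'_-<\lambda'_+$. Define
\begin{equation}
G=M(M-\lambda_-),\qquad G'=M'(M'-\lambda'_-),\qquad C=i[M,M'].
\end{equation}
We claim that the pair belongs to the enlarged model, in some orthonormal frame, if and only if there is a unit vector $n$ with
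\begin{equation}
n^\dagger Gn=n^\dagger G'n=n^\dagger Cn=0.\label{three}
\end{equation}

For any unit vector $n$, write $Mn=an-br$ with $a,b$ real and $r$ a unit vector orthogonal to $n$. Do the same for $M'$. Then
\begin{equation}
n^\dagger Gn=b^2-a(\lambda_--a),\qquad n^\dagger Cn=-2bb'\,\im(r^\dagger r').
\end{equation}
In the model, (\ref{ab}) holds and $r,r'$ are real, so (\ref{three}) is necessary.

Conversely, $n^\dagger Gn=0$ allows us to write $a$ and $b$ in the form (\ref{ab}). Put $\beta=\lambda_--a$, and let $K$ be the compression of $M$ to the plane orthogonal to $n$. The trace of $M$ and the sum of its principal $2\times2$ minors give
\begin{equation}
\tr K=\beta+\lambda_+,\qquad\det K=\lambda_-\lambda_+-a\tr K+b^2=\beta\lambda_+.
\end{equation}
Hence $K=\beta+\kappa ww^\dagger$ for some unit vector $w$, and $M$ has the form (\ref{M}). The same holds for $M'$. The last condition in (\ref{three}) makes $r^\dagger r'$ real; if $bb'=0$, one of the two vectors is arbitrary and we take $r=r'$. The plane therefore has an orthonormal basis in which both $r$ and $r'$ are real. This proves the claim.

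\subsection{Massless $\nu_1$}

For $m_1=0$ we have $G'=m_3(m_3-m_2)\nu_3\nu_3^\dagger$, so $n$ must lie in the plane of $\nu_1$ and $\nu_2$. Choose the phases of these states so that $M_{12}$ is real, and suppose $M_{12}\neq0$. Then $n^\dagger Cn=0$ says that $n$ is a real combination of $\nu_1$ and $\nu_2$, up to an overall phase. Such a vector with $n^\dagger Gn=0$ exists if and only if
\begin{equation}
G_{11}G_{22}\le(\re G_{12})^2.\label{indef}
\end{equation}
By (\ref{A2}) of the Appendix, $G_{11}G_{22}-|G_{12}|^2=-DL$. Thus (\ref{indef}) is the same as
\begin{equation}
(\im G_{12})^2\le DL.
\end{equation}
Now $\im G_{12}=\im(M_{13}M_{32})$, so by (\ref{Jar}) this is $L\ge0$ together with $|J|\le J_e$. If $M_{12}=0$, then $J=J_e=0$. In that case we choose the phases so that $G_{12}$ is real, and the condition is just $L\ge0$.

It remains to pass from the enlarged model to (\ref{model}). The states $\nu_1,\nu_2$ have the form (\ref{nu}), and $r'^\dagger r$ is real. We fix the phase of $\nu_3$ so that $r$ is a real combination of $r'$ and $\nu_3$. In any frame obtained from $(r',\nu_3)$ by a real rotation, $M'$ has the form (\ref{M}) with $\chi'=0$. Under a rotation by $90^\circ$, the quantity $|w_2|^2-r_3^2$ changes sign, so it vanishes in some such frame. There $w$ has the form (\ref{vectors}) up to a phase. This completes the proof of statement (i).

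\subsection{Arbitrary $m_1$}

We use a theorem of Au-Yeung and Poon [11]: for three Hermitian $N\times N$ matrices $H_1,H_2,H_3$ with $N\ge3$, the set of points $(n^\dagger H_1n,\,n^\dagger H_2n,\,n^\dagger H_3n)$ with $n^\dagger n=1$ is convex.

This set is also compact. It therefore misses the origin exactly when a plane strictly separates it from the origin. So (\ref{three}) has no solution if and only if some real combination of $G$, $G'$ and $C$ is positive definite. Positive definiteness is an open condition, so we may take the coefficient of $C$ to be nonzero and scale it to $\pm1$. The matrices to be tested are
\begin{equation}
A\pm C,\qquad A=uG+vG',\qquad u,v\ \text{real}.
\end{equation}

A Hermitian $3\times3$ matrix is positive definite if and only if the three elementary symmetric functions of its eigenvalues are positive. Since $\tr C=\tr AC=0$, the first two conditions are the same for both signs:
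\begin{equation}
\tr A>0,\qquad(\tr A)^2>\tr A^2+\tr C^2.\label{region}
\end{equation}
The third is evaluated in the Appendix. Let $g_f=m_f(m_f-\lambda_-)$ and $g'_i=m_i(m_i-\lambda'_-)$, and define
\begin{align}
T&=\sum_i g'_i(\lambda_+-M_{ii}),&
S&=\sum_{\rm cyclic}g_\tau(m_\mu-m_e)^2|M'_{e\mu}|^2,\nonumber\\
T'&=\sum_f g_f(\lambda'_+-M'_{ff}),&
S'&=\sum_{\rm cyclic}g'_3(m_2-m_1)^2|M_{12}|^2,\label{TS}
\end{align}
\begin{equation}
F(u,v)=DTu^2v+D'T'uv^2+Su+S'v-D^2u^3-D'^2v^3.
\end{equation}
Then
\begin{equation}
\det(A\pm C)=-F(u,v)\pm(1-uv)\det C,\qquad|\det C|=2\Delta\Delta'|J|.\label{det}
\end{equation}
Eq.~(\ref{three}) is solvable precisely when neither determinant is positive anywhere in the region (\ref{region}). We arrive at
\begin{equation}
2\Delta\Delta'\,|uv-1|\,|J|\le F(u,v)\qquad\text{for all $(u,v)$ satisfying (\ref{region}).}\label{main}
\end{equation}
This condition is necessary for the model (\ref{model}). It is necessary and sufficient for the enlarged model, where it therefore cannot be improved. For $m_1>0$ we do not claim that (\ref{model}) itself fills the whole region.

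Each choice of $(u,v)$ gives an explicit bound. For example, suppose that $DT$, $D'T'$, $S$ and $S'$ are positive, and put $u_0=\sqrt{S'/(DT)}$ and $v_0=\sqrt{S/(D'T')}$. If this point satisfies (\ref{region}) and $u_0v_0>1$, then dropping the last two terms of $F$ gives
\begin{equation}
|J|\le\frac{\sqrt{DTS'}+\sqrt{D'T'S}}{\Delta\Delta'\,\big[1-(u_0v_0)^{-1}\big]}.
\end{equation}
This is a finite-phase counterpart of (\ref{small}). Its two terms are proportional to $\sqrt{m_e}$ and $\sqrt{m_1}$.

\section{Comparison with Experiment}

We use the NuFIT 7.0 central values for normal ordering (variant ATM-IC23) [4]:
\begin{gather}
s_{12}^2=0.3039,\qquad s_{23}^2=0.480,\qquad s_{13}^2=0.02240,\nonumber\\
\Delta m^2_{21}=74.51\ {\rm meV}^2,\qquad\Delta m^2_{31}=2514\ {\rm meV}^2.
\end{gather}
The charged lepton masses are $0.5110$, $105.658$ and $1776.93$~MeV. The numbers below are direct evaluations of the formulas above. No fit has been made, and experimental errors are not propagated.

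\medskip\noindent(a) \emph{Masses.} Eq.~(\ref{mass}) gives $m_1<11.5$~meV and $\sum m_i<78$~meV. For inverted ordering, the same argument makes the lightest mass smaller than $0.003$~meV. Our results on $J$ concern the normal ordering only.

\medskip\noindent(b) \emph{Massless $\nu_1$.} In MeV units, $\lambda_-=106.20$, $\lambda_+=1776.90$, $L=824.0$, $Q=4659$ and
\begin{gather}
|M_{12}|^2=(407.3-49.0\cos\delta)^2+(125.0\sin\delta)^2,\nonumber\\
J_e=2.848\times10^{-5}|M_{12}|,\qquad|J|=0.03362\,|\sin\delta|.
\end{gather}
Eq.~(\ref{bound}) is then a quadratic inequality in $\cos\delta$. It allows two intervals:
\begin{align}
|\delta-180^\circ|&\le22.7^\circ,&|J|&\le1.30\times10^{-2},\nonumber\\
|\delta|&\le17.9^\circ,&|J|&\le1.03\times10^{-2}.
\end{align}
The main uncertainty comes from $\theta_{23}$. For $s_{23}^2=0.55$ the larger limit becomes $1.55\times10^{-2}$.

\medskip\noindent(c) \emph{Massless $\nu_1$ and $\xi=-1$.} The roots of (\ref{aeq}) are $a=1.09$, $5.335$ and $105.2$~MeV. Only the middle one has $0\le\sigma^2\le1$. It gives $\sigma^2=0.4894$, $d=178.3$~MeV and $\kappa=1676.0$~MeV, whence
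\begin{equation}
|\chi|=38.1^\circ,\qquad|\eta|=0.163,\qquad\rho=0.8895.
\end{equation}
Eq.~(\ref{equality}) then has the solutions
\begin{align}
\delta&=180^\circ\pm21.3^\circ,&|J|&=1.22\times10^{-2},\nonumber\\
\delta&=\pm16.8^\circ,&|J|&=0.97\times10^{-2}.
\end{align}
Of these, $201.3^\circ$ lies within the present $1\sigma$ interval.

The first value of $|J|$ is close to the $1.16\times10^{-2}$ of Ref.~1, but the parameters differ. From (\ref{ntau}) and (\ref{nu}), $|\tan\theta'|$ equals $|U_{\tau1}/U_{\tau2}|$ to within $0.02$. Taking the small solution $\xi'=-0.011$, we get $|\eta'|\cong0.89$ and $0.47$ in the two cases. The value $|\eta'|=1/\sqrt2$ of Ref.~1 therefore cannot be kept when $m_1=0$.

\medskip\noindent(d) \emph{Maximal $CP$ violation.} Let $\delta=\pm90^\circ$ and $0\le m_1\le0.2$~meV. We measure charged lepton masses in GeV and neutrino masses in meV, so that $D=9.594\times10^{-5}$ and $\Delta=0.3122$. In (\ref{TS}), the terms containing $g_e$, $g_\mu$, $g'_1$ and $g'_2$ are not positive. Dropping them, we have throughout this range of $m_1$
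\begin{gather}
T<1720,\qquad T'<65,\qquad S<1.05,\qquad S'<2.82\times10^4,\nonumber\\
D'<87,\qquad\Delta'>1.74\times10^4.
\end{gather}
Choose $u=550$ and $v=0.016$. Then $\tr A>0$, $(\tr A)^2-\tr A^2>5\times10^4$ and $\tr C^2<3\times10^3$, so (\ref{region}) holds. Since $F<2625$, Eq.~(\ref{main}) requires $|J|<0.031$. But $\delta=\pm90^\circ$ means $|J|=0.0336$. For these mixing angles, maximal $CP$ violation is thus compatible with the model only if
\begin{equation}
0.2\ {\rm meV}<m_1<11.5\ {\rm meV}.
\end{equation}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We first derive (\ref{det}). For $3\times3$ matrices,
\begin{equation}
\det(X+Y)=\det X+\tr(Y\adj X)+\tr(X\adj Y)+\det Y.\label{A1}
\end{equation}
The definition of $\lambda_\pm$ and the Cayley--Hamilton theorem give $G(M-\lambda_+)=D$ and $\det(M-\lambda_+)=D$. Therefore
\begin{equation}
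\det G=D^2,\qquad\adj G=D(M-\lambda_+).\label{A2}
\end{equation}
For $D=0$ these hold because $G$ has rank one. With the same relations for $G'$, Eq.~(\ref{A1}) yields
\begin{equation}
\det A=D^2u^3-DTu^2v-D'T'uv^2+D'^2v^3.\label{A3}
\end{equation}

In the neutrino basis, $C_{ij}=i(m_j-m_i)M_{ij}$. The diagonal of $C$ vanishes, so $(\adj C)_{33}=-(m_2-m_1)^2|M_{12}|^2$, and cyclically. The charged lepton basis gives the analogous result. Hence
\begin{equation}
\tr(A\adj C)=-Su-S'v.\label{A4}
\end{equation}
With $I=\im(M_{12}M_{23}M_{31})$, the same matrix elements give
\begin{equation}
\det C=2\,\re(C_{12}C_{23}C_{31})=-2\Delta'I.
\end{equation}

The trace of $C$ with any function of $M$ alone, or of $M'$ alone, is zero. Also, $\adj A$ differs from $A^2$ by a linear combination of $A$ and $1$. Thus
\begin{equation}
\tr(C\adj A)=uv\,\tr\big[(GG'+G'G)C\big]=uv\sum_{i\ne j}(g'_i+g'_j)G_{ij}C_{ji}.
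\end{equation}
Since $\im(G_{12}M_{21})=-I$, and cyclically, the last sum equals
\begin{equation}
2I\sum_{\rm cyclic}(g'_1+g'_2)(m_1-m_2)=-2I\sum_{\rm cyclic}m_3^2(m_1-m_2)=2\Delta'I=-\det C.\label{A7}
\end{equation}
Substituting (\ref{A3})--(\ref{A7}) into (\ref{A1}) and using (\ref{Jar}), we obtain (\ref{det}).

Finally, we prove the converse stated in Section 3.2. Let the masses and $U$ be given, with $m_1=0$ and $M_{12}\ne0$, and let (\ref{equality}) hold with an admissible root $a$. Define $\theta$, $\chi$ and $\phi'$ from $a$, $d$ and $\sigma^2$, with $\xi=-1$. The model matrix has the given spectrum. By (\ref{L2}) and (\ref{Q}) it also has the given $L$ and $Q$, and these two numbers determine all three $|U_{f3}|^2$.

Write both the model matrix and the given matrix in the neutrino basis, with $M_{12}$ real. In each, diagonalize the upper $2\times2$ block by a real rotation. Let $\omega_1,\omega_2$ be the eigenvalues of the block, and let $t_1,t_2$ be the rotated entries of the third column. Then
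\begin{equation}
\bigg[\sum_f\frac{|U_{f3}|^2}{m-m_f}\bigg]^{-1}=m-M_{33}-\sum_{k=1}^2\frac{|t_k|^2}{m-\omega_k},
\end{equation}
and $(m-\omega_1)(m-\omega_2)$ is the sum on the left multiplied by $\det(m-M)$. The two matrices therefore have the same $\omega_k$. These are distinct because $M_{12}\neq0$, so the $|t_k|$ agree as well.

By (\ref{Jar}), (\ref{Jexact}) and (\ref{equality}), both matrices have
\begin{equation}
|\im(t_2t_1^*)|=|\im(M_{23}M_{31})|=\sqrt{\rho DL}.
\end{equation}
The relative phase of $t_1$ and $t_2$ is thus the same in both, up to its sign and a shift by $\pi$. It follows that the matrices differ only by rephasings, a real rotation of $(\nu_1,\nu_2)$, and possibly complex conjugation. The rotation is absorbed in $\theta'$, and the conjugation in the sign of $\chi$.

\section*{References}

\noindent[1] R. Friedberg and T. D. Lee, \emph{Jarlskog Invariant of the Neutrino Mapping Matrix}, arXiv:0709.1526.

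\noindent[2] R. Friedberg and T. D. Lee, Ann. Phys. 323, 1087 (2008), arXiv:0705.4156.

\noindent[3] P. F. Harrison, D. H. Perkins and W. G. Scott, Phys. Lett. B530, 167 (2002).

\noindent[4] I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, \emph{NuFit 7.0}, arXiv:2612.27390.

\noindent[5] R. Friedberg and T. D. Lee, \emph{Model with Strong $\gamma_4$ $T$-violation}, arXiv:0810.3373.

\noindent[6] R. Friedberg and T. D. Lee, \emph{Theory of Timeon}, arXiv:0809.3633; see also arXiv:0904.1640.

\noindent[7] R. Friedberg and T. D. Lee, \emph{Deviations of the Lepton Mapping Matrix from the Harrison-Perkins-Scott Form}, arXiv:1008.0453.

\noindent[8] S. Luo and Z. Z. Xing, arXiv:hep-ph/0611360; N. Razzaghi, arXiv:2607.17258.

\noindent[9] H. Fritzsch and Z. Z. Xing, arXiv:0911.1857.

\noindent[10] C. Jarlskog, Phys. Rev. Lett. 55, 1039 (1985).

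\noindent[11] Y. H. Au-Yeung and Y. T. Poon, Southeast Asian Bull. Math. 3, 85 (1979); see also Y. H. Au-Yeung and N. K. Tsing, Proc. Amer. Math. Soc. 89, 215 (1983).

\end{document}
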